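# Structural relaxation without friction: regularity and uniqueness of schematic mode-coupling fits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of mode-coupling equations with inertia, including the frictionless model used for orthoterphenyl, is proved to generate its own damping. The correlators have long-time limits. Away from the bifurcation points they relax exponentially, and the spectra are analytic in frequency and couplings. For the two-correlator model, the spectrum of the liquid in any frequency window determines all fit parameters.

PACS numbers: 64.70.Pf, 61.20.Lc

## I. Introduction

The slow dynamics of a glass-forming liquid first becomes visible in the GHz band, below the vibrational excitations. For orthoterphenyl (OTP), Singh et al. [1] described light-scattering spectra between 0.04 and 400 GHz by a two-correlator model of mode-coupling theory (MCT) [2,3]. Two smoothly drifting couplings carry the model through a bifurcation at $T_c\approx280$ K, with exponent parameter $\lambda=0.735$. The density correlator of this fit has inertia and no friction, $\nu=0$. The same choice was later made for propylene carbonate [4].

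Such an analysis presupposes that the solutions relax, and that the bifurcation is their only singularity. For overdamped motion, exponential relaxation away from bifurcations is a theorem [6,7]. Its proof rests on complete monotonicity, which inertia destroys. With inertia, Haussmann proved existence and uniqueness [8], and decay estimates are known under smallness conditions [10]. Franosch proved that the long-time limit exists if $\nu>0$ [9]. For $\nu=0$ he had to assume that the spectrum of the unknown memory kernel has no gaps.

A second question is whether a fit fixes its parameters. In ref. [1] one vertex was held constant by choice. Later numerical work found much freedom in the parameter path [4], and different paths for different models [5].

In this paper the absence of gaps is proved, and exponential relaxation is established for every $\nu\ge0$ and couplings of any size. Uniqueness and stability of the fit then follow, even if the mode-coupling polynomial is left free. No new data or numerical fits are presented.

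## II. Schematic mode-coupling models

We consider correlators $\Phi_q$, $q=1,\dots,M$, with $\Phi_q(0)=1$, $\dot\Phi_q(0)=0$ and

$$\ddot\Phi_q+\nu_q\dot\Phi_q+\Omega_q^2\Phi_q+\Omega_q^2\int_0^t m_q(t-t')\dot\Phi_q(t')\,dt'=0,\qquad m_q=F_q(\Phi).\tag{1}$$

Here $\Omega_q>0$ and $\nu_q\ge0$. Each $F_q$ is a polynomial with non-negative coefficients and $F_q(0)=0$. Two kinds of model are called *admissible*.

**(H)** There is an $n\ge1$ such that every $F_q$ is nonlinear, contains $x_q^n$ with a positive coefficient, and has no term of degree below $n$.

**(S)** A correlator $\Phi$ with any nonlinear $F$ drives Sjögren's probe $\Phi_s$ [3]:

$$m=F(\Phi)=\sum_{j=1}^dv_j\Phi^j,\qquad m_s=v_s\Phi\Phi_s,\quad v_s>0.\tag{2}$$

Class (H) contains all nonlinear one-correlator models. It also contains microscopic MCT on a finite wave-vector grid, $F_q=\sum V_{qkp}x_kx_p$, if all $V_{qqq}>0$. The OTP model is (S) with $d=2$.

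Two published results are used.

* Equation (1) has a unique solution, and $\Phi_q(t)=\int\cos\omega t\,\mu_q(d\omega)$ with an even probability measure $\mu_q$ [2,8]. The spectral measure $\sigma_q$ of $m_q$ is obtained by replacing the products in $F_q$ by convolutions.
* If the long-time limits exist, they form the largest solution $f\in[0,1)^M$ of $f_q/(1-f_q)=F_q(f)$. This is the maximum theorem [2].

For this largest solution put $D_{qp}=\partial_pF_q(f)$. Let $E$ be the spectral radius of the matrix $(1-f_q)^2D_{qp}$. Bifurcation points have $E=1$.

Write $\hat g(z)=\int_0^\infty e^{-zt}g(t)\,dt$, with $z=\epsilon+i\omega$ and $\epsilon>0$. Omitting $q$, eq. (1) reads

$$\hat\Phi=\chi K,\qquad \chi=1-z\hat\Phi=\frac1{1+zK},\qquad K=a+\hat m,\quad a=\frac{z+\nu}{\Omega^2}.\tag{3}$$

The susceptibility $\chi$ is the transform of the bounded function $u=-\dot\Phi$. Its spectrum is $\chi''(\omega)=-\operatorname{Im}\chi(i\omega)$.

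Let $P_\epsilon(\omega)=\epsilon/[\pi(\epsilon^2+\omega^2)]$, $\rho^\epsilon=P_\epsilon*\mu$ and $\chi^\epsilon(\omega)=\chi(\epsilon+i\omega)$. Then

$$\pi\rho^\epsilon=\operatorname{Re}\hat\Phi=|\chi|^2\left(\operatorname{Re}K+\epsilon|K|^2\right).\tag{4}$$

Let $\rho$ and $k$ be the densities of the absolutely continuous parts of $\mu$ and $\sigma$. For almost every $\omega$, the functions in (3) have finite limits as $\epsilon\to0$. These limits obey $\chi\ne0$ and

$$\pi\rho=|\chi|^2\operatorname{Re}K,\qquad \operatorname{Re}K=\nu/\Omega^2+\pi k.\tag{5}$$

The classical theorems on boundary values used here and below are in ref. [11]. The letter $c$ denotes positive constants that may change from line to line. Vectors such as $\chi$ and $1-f$ multiply as diagonal matrices.

## III. Results

**Theorem 1.** *For every admissible model, $\mu_q=f_q\delta_0+\rho_q\,d\omega$ with $\rho_q>0$ almost everywhere. Each $k_q$ has a positive lower bound on every bounded interval. In particular, $\Phi_q(t)\to f_q$.*

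**Theorem 2.** *For every admissible model $E\le1$.*

*(a) Let $E<1$. In class (H), assume that the $f_q$ are all zero or all positive, which is automatic for $M=1$. Then there is a $\gamma>0$ with*

$$|\Phi_q(t)-f_q|\le c\,e^{-\gamma t}.$$

*Near this parameter point, $\chi_q$ is jointly analytic in $z$, for $\operatorname{Re}z>-\gamma$, and in all parameters. The low-frequency spectrum is white: $\chi_q''(\omega)/\omega$ has a finite positive limit.*

*(b) Let $E=1$. Then $\max_q[\hat\Phi_q(z)-f_q/z]\ge cz^{-1/2}$ for small $z>0$. Hence some $\chi_q''(\omega)/\omega$ is unbounded near $\omega=0$.*

For model (S), let $\theta=(A,\Omega,\nu,\Omega_s,\nu_s,v_s,v_1,\dots,v_d)$, where $A>0$ is the amplitude of the fitting function $S_\theta=A\chi_s''$.

**Theorem 3.** *Let $W$ be any open frequency interval. Let $\Theta$ be a set of parameter points with $E<1$, which are either all liquid ($f=0$) or all have the same $A$.*

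*(a) The values of $S_\theta$ on $W$ determine $\theta\in\Theta$.*

*(b) If $\Theta$ is compact, there are finitely many $\omega_i\in W$ and a constant $C$ such that*

$$|\theta-\theta'|\le C\max_i|S_\theta(\omega_i)-S_{\theta'}(\omega_i)|\qquad(\theta,\theta'\in\Theta).\tag{6}$$

### A. Self-generated damping

In class (H), fix $q$ and drop the index. Let $v$ be the coefficient of $x_q^n$ in $F_q$, and put $\kappa=v\mu^{*(n-1)}$, with $\mu^{*0}=\delta_0$. The first lemma is a Schur test. A similar use of positivity is known for quadratic vector equations [13].

**Lemma 1.** *For $\epsilon\ge0$ and functions $w_1,w_2\ge0$,*

$$\int w_1\,(\kappa*w_2)\,d\omega\le\|w_1/\chi^\epsilon\|_2\,\|w_2/\chi^\epsilon\|_2 .\tag{7}$$

*For $\epsilon>0$, one may replace $\kappa$ by $\frac13P_{2\epsilon}*\kappa$.*

*Proof.* Let $\epsilon>0$. Since $\sigma\ge\kappa*\mu$, eq. (4) gives $\kappa*\rho^\epsilon\le\rho^\epsilon/|\chi^\epsilon|^2$. The second kernel obeys the same bound, because $P_{3\epsilon}\le3P_\epsilon$. Factorize

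$$w_1(x)w_2(x-y)=\Big[w_1(x)\sqrt{\tfrac{\rho^\epsilon(x-y)}{\rho^\epsilon(x)}}\Big]\Big[w_2(x-y)\sqrt{\tfrac{\rho^\epsilon(x)}{\rho^\epsilon(x-y)}}\Big].$$

The Cauchy–Schwarz inequality for $dx\,\kappa(dy)$ gives (7), since $\kappa$ is even. For $\epsilon=0$, apply this to $w_j|\chi^\epsilon/\chi^0|$ and use Fatou's lemma. ∎

**Lemma 2.** *In class (H), no $\mu_q$ is purely singular.*

*Proof.* Let $Z$ be the set of indices with singular $\mu_q$, and suppose it is not empty. For $q\in Z$, eq. (5) forces $\nu_q=0$ and $k_q=0$. A convolution has an absolutely continuous part as soon as one factor has. So $F_q$ contains only variables with indices in $Z$.

*Step 1: $n$ is odd, or some $\mu_q$ with $q\in Z$ has an atom at zero.* Take such a $q\in Z$. Then $\kappa$ dominates a non-zero positive measure $\kappa_0$ with non-negative Fourier transform, namely $\kappa$ itself or its atom at zero.

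Put $w=|\chi^\epsilon|^21_{[-\Lambda,\Lambda]}$ and $X=\int w$. The Fourier transform of $w$ exceeds $X/2$ for $|t|\le1/\Lambda$. Plancherel's theorem and (7) give

$$c_\Lambda X^2\le\int w\,(\kappa_0*w)\le X.$$

Thus $X$ stays bounded as $\epsilon\to0$. By (3), $\rho^\epsilon$ is bounded in $L^2$ on compact sets not containing zero. So $\mu$ is absolutely continuous away from zero. Being singular, it equals $\delta_0$, which contradicts $\ddot\Phi(0)=-\Omega^2$.

*Step 2: scales.* Now $n$ is even, and no $\mu_p$ with $p\in Z$ has an atom at zero. For $p\in Z$ the measure $\mu_p^{*n}$ is singular, so $\Phi_p^n$ is not integrable. Hence

$$I_p(\epsilon)=\int_0^\infty\Phi_p^n\,e^{-\epsilon t}dt\to\infty .$$

Let $\epsilon\to0$ along a sequence on which one fixed $q$ maximizes $I_p$ over $Z$. Drop this index. We have $\epsilon\hat\Phi(\epsilon)\to\mu(\{0\})=0$, so $\epsilon K(\epsilon)\to0$ by (3). Since $K(\epsilon)\ge vI$, also $\epsilon I\to0$.

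By (H), $|m|\le c\sum_{p\in Z}\Phi_p^n$. Therefore $|K(\epsilon+i\omega)|\le c_1I$ for $|\omega|\le1$. Put $\delta=1/(4c_1I)$. Then $\delta\to0$ and $\epsilon/\delta\to0$, and (3) gives

$$\rho^\epsilon(\omega)\le cI\qquad(|\omega|\le\delta).\tag{8}$$

*Step 3: a test function.* We represent $\mu$ by a level set of its transform, an idea going back to Boole and Löwner (compare ref. [14]). Fix $\eta>0$, to be chosen later, and put

$$h=\eta/\epsilon,\qquad B=\{\omega:|\hat\Phi(i\omega)|>h\},\qquad w=\tfrac h2\,1_B .$$

Let $U(\zeta)=\pi^{-1}\int_{|y|>h}\operatorname{Re}\zeta\,|\zeta-iy|^{-2}dy$. Since $\mu$ is singular, $\hat\Phi(i\omega)$ is imaginary almost everywhere. By Privalov's theorem it equals $\pm ih$ only on a null set. So the bounded harmonic function $U\circ\hat\Phi$ has boundary values $1_B$, and it equals $P_\epsilon*1_B$.

Jensen's inequality gives $|\hat\Phi(\epsilon+i\omega)|/h\le(\epsilon I)^{1/n}/\eta\to0$. For $|\zeta|/h\to0$ one has $U(\zeta)=[2+o(1)]\operatorname{Re}\zeta/(\pi h)$. Thus, uniformly in $\omega$,

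$$P_\epsilon*w=[1+o(1)]\,\rho^\epsilon .\tag{9}$$

Convolving with $P_{\delta-\epsilon}$, we get

$$\int w\min(1,\delta^2/\omega^2)\,d\omega\le2\pi\delta\,(P_\delta*w)(0)\le4\delta\hat\Phi(\delta)\to0.\tag{10}$$

*Step 4: removing low frequencies.* Split $w=w_<+w_>$ at $|\omega|=\delta$, and put $Q[w]=(P_{2\epsilon}*\kappa*w)(0)$. From (9) and $P_{2\epsilon}\ge P_\epsilon/2$,

$$Q[w]\ge[1+o(1)]\,vI/(2\pi).$$

The function $y=P_\epsilon*w_<$ has its maximum in $[-\delta,\delta]$. By (8)–(10), $\|y\|_\infty\le cI$ and $\|y\|_1\to0$. Its Fourier transform $\check y$ therefore obeys

$$\|\check y\|_n^n\le\|\check y\|_\infty^{n-2}\|\check y\|_2^2\le2\pi\|y\|_\infty\|y\|_1^{n-1}=o(I).$$

Hölder's inequality now gives

$$Q[w_<]=\frac v{2\pi}\int\Phi^{n-1}e^{-\epsilon|t|}\,\check y\,dt\le cI^{1-1/n}\|\check y\|_n=o(I).$$

So $g=\kappa*w_>$ satisfies $\int P_{2\epsilon}\,g\ge vI/(4\pi)$ for small $\epsilon$.

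Also $g\le vh$, and $P_\epsilon*g\le2vI/\pi$ everywhere by (9). Hence $g$ has mass at most $c\epsilon I$ on each interval of length $\epsilon$. The region $|\omega|>R\epsilon$ then contributes at most $cI/R$ to $\int P_{2\epsilon}\,g$. There are thus constants $R$ and $c_2$, independent of $\eta$, such that for small $\epsilon$

$$\int_{-R\epsilon}^{R\epsilon}g\,d\omega\ge2c_2\,\epsilon I.$$

*Step 5: the contradiction.* Let $B'$ be the part of $[-R\epsilon,R\epsilon]$ where $R\epsilon|K(i\omega)|>1$, and let $G$ be the rest. The harmonic function $\operatorname{Re}[R\epsilon K/(1+R\epsilon K)]$ lies in $[0,1]$ and is at least $1/2$ on $B'$. Evaluating it at $z=\epsilon$ gives $\int_{B'}P_\epsilon\le2R\epsilon c_1I$.

Hence $|B'|\le c_3\epsilon^2I$, with $c_3$ independent of $\eta$. Choose $\eta=c_2/(vc_3)$. Then $\int_{B'}g\le c_2\epsilon I$, and so $\int_Gg\ge c_2\epsilon I$.

On $G$ we have $|\chi|\ge1/2$. Where $w_>\neq0$ we have $|\chi|\ge|\omega|h-1\ge|\omega|h/2$, because $\delta h\to\infty$. Apply (7) on the boundary to $1_G$ and $w_>$, and use (10):

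$$(c_2\epsilon I)^2\le8R\epsilon\cdot\frac2h\int\frac{w_>}{\omega^2}\,d\omega=o(\epsilon^2/\delta^2)=o(\epsilon^2I^2).$$

This is impossible. ∎

*Proof of Theorem 1.* By Lemma 2, no $\rho_q$ vanishes identically. This includes the probe of model (S), by (5), because $\sigma_s=v_s\,\mu*\mu_s$.

Each $k_q$ dominates a multiple of a convolution of two or more $\rho_p$. Such a convolution is non-zero and lower semicontinuous. By (5), each $\rho_q$ is therefore positive almost everywhere on some interval.

Suppose these intervals have length at least $\ell$ and centres in $[-b,b]$. The convolution is positive on the sum of the intervals of its factors. The densities are even, so each interval may be reflected, and the signs can be chosen to keep the centre of the sum in $[-b,b]$. By (5), the supposition then holds with $2\ell$ and the same $b$.

Iteration gives $\rho_q>0$ almost everywhere. All the convolutions are then positive everywhere, and hence locally bounded below. Their Poisson integrals give, on every bounded part of the half-plane,

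$$\operatorname{Re}K_q\ge c,\qquad|\chi_q|=\frac1{|z|\,|K_q+1/z|}\le\frac1{c|z|}.\tag{11}$$

So $\hat\Phi_q$ is bounded near every point $i\omega\ne0$, and the singular part of $\mu_q$ is carried by $\{0\}$. The Riemann–Lebesgue lemma gives the long-time limits. The maximum theorem identifies them with $f$. ∎

### B. Liquids without a linear vertex

The next lemma is needed for microscopic MCT and for $v_1=0$, but not for the OTP parameters.

**Lemma 3.** *In class (H) with $n\ge2$ and $f=0$, every $\Phi_q$ is square integrable.*

*Proof.* Put $\Delta(h)=\sum_q\int(\rho_q-h)_+\,d\omega$, which tends to zero as $h\to\infty$. Split $\Delta=\Delta_<+\Delta_>$ at $|\omega|=1$. Throughout, $h$ is large. By (3) and (5),

$$\pi\rho\le1/(\omega^2\operatorname{Re}K).\tag{12}$$

*Step 1: high frequencies.* By (12), components with $\nu>0$ do not contribute to $\Delta_>$. Let $\nu=0$ and $J=[j,j+1]$ with $j\ge1$.

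Kolmogorov's weak-type inequality provides a set $G\subset J$ with $|G|\ge1/2$ on which $|\hat m|\le c$. There $|1/\chi|\le cj^2$. Since $\kappa$ has an almost everywhere positive density, $\kappa*1_G\ge c$ on $J$, uniformly in $j$.

Apply (7) to $|\chi|^21_J$, which is bounded by (11), and to $1_G$. This gives $\int_J|\chi|^2\le cj^4$, and so $\int_J\rho^2\le cj^2$. Moreover $\Phi=1-\Omega^2t^2/2+O(t^4)$, so $\mu$ has a finite fourth moment. Cutting at $|\omega|=\Lambda=h^{1/7}$ yields

$$\Delta_>(h)\le c\,(\Lambda^3/h+\Lambda^{-4})\le ch^{-4/7}.\tag{13}$$

*Step 2: low frequencies.* We claim that

$$\Delta_<\big(c(h\ln h)^2\big)\le8\sum_q\int(k_q-h)_+\,d\omega+ch^{-3}.\tag{14}$$

Split $m=m_1+m_2$, with spectral densities $\min(k,h)$ and $(k-h)_+$. Put

$$K_1=a+\hat m_1,\qquad\chi_1=\frac1{1+zK_1},\qquad\zeta=z\chi_1,\qquad Y=\frac{\hat m_2}{1+\zeta\hat m_2}.$$

Both $\zeta$ and $Y$ have non-negative real part, and $zY\to m_2(0)$ as $z\to+\infty$. Thus $\int\operatorname{Re}Y\,d\omega\le\pi m_2(0)$. On the imaginary axis,

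$$\frac\chi{\chi_1}=1-\zeta Y=\frac1{1+\zeta\hat m_2},\qquad\operatorname{Re}Y=|\zeta Y|^2\operatorname{Re}K_1+\Big|\frac\chi{\chi_1}\Big|^2\operatorname{Re}\hat m_2 .$$

Inserting these in (5) gives

$$\pi\rho\le2|\chi_1|^2(\operatorname{Re}K_1+\operatorname{Re}Y).\tag{15}$$

By the theorem of M. Riesz, $\|\hat m_1\|_p\le c_4ph$ for all $p\ge2$. Take $p=6\ln h$ and $\delta=1/(4ec_4ph)$. We distinguish three sets.

* For $\delta\le|\omega|\le1$, eqs. (11) and (12) give $\rho\le c\delta^{-2}$.
* The set where $|\omega|<\delta$ and $|\omega\hat m_1|>1/4$ has, by the same equations, $\mu$-mass at most $c\delta^{-2}\int|4\delta\hat m_1|^p\le c\delta^{-2}e^{-p}\le ch^{-3}$.
* On the rest of $|\omega|<\delta$ we have $|\chi_1|\le2$, so (15) gives $\rho\le ch+8\operatorname{Re}Y/\pi$.

Together these prove (14).

*Step 3: iteration.* One has $\rho_p*\rho_{p'}\le2h+(\rho_p-h)_+*(\rho_{p'}-h)_+$. Every monomial has at least two factors, so $\int(k_q-ch)_+\le c\Delta(h)^2$. For $\bar\Delta=\Delta+h^{-1/2}$, eqs. (13) and (14) give

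$$\bar\Delta\big(c(h\ln h)^2\big)\le c_5\bar\Delta(h)^2 .$$

Start from a large $h_0$ with $c_5\bar\Delta(h_0)\le1/2$, and put $h_{j+1}=c(h_j\ln h_j)^2$. Then $\ln h_j\le c2^j$ and $c_5\bar\Delta(h_j)\le2^{-2^j}$. By monotonicity, $\Delta=O(h^{-r})$ for some $r\in(0,4/7]$.

This exponent improves. For $0<r'<r$ we have $\rho_q\in L^{1+r'}$, and Young's inequality gives $k_q\in L^{(1+r')/(1-r')}$. So $\int(k_q-h)_+=O(h^{-2r'/(1-r')})$. By (14), $\Delta_<=O(h^{-r''})$ for every $r''<r/(1-r)$.

With (13), finitely many repetitions reach $r=4/7$. One more gives $\Delta_<=O(h^{-5/4})$, so $\rho_q\in L^2[-1,1]$. By (11) and (12), $\rho_q$ is square integrable on every bounded interval.

*Step 4: the whole axis.* Put

$$I=\sum_q\|\rho_q^\epsilon\|_2^2=\frac1\pi\sum_q\int_0^\infty\Phi_q^2e^{-2\epsilon t}dt .$$

Then $\epsilon I\to0$, and $|K(2\epsilon+i\omega)|\le cI$ for $|\omega|\le1$. By (3), (4) and (11), $\rho^{2\epsilon}\ge c$ on an interval $|\omega|\le\ell=1/(c'I)\le1$.

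Hence $P_{2\epsilon}*\kappa\ge c$ there if $n=2$. For $n\ge3$ the same holds because the density of $\kappa$ is locally bounded below.

Let $J$ be any interval of length $\ell$. The second form of Lemma 1, with $w_1=w_2=|\chi^\epsilon|^21_J$, gives $\int_J|\chi^\epsilon|^2\le c$. The integral over any unit interval is thus at most $cI$. By (3), frequencies $|\omega|>\Lambda$ contribute at most $cI/\Lambda$ to $I$.

Fix $\Lambda$ so that this is at most $I/2$. The remaining contribution is bounded by Step 3. So $I$ stays bounded as $\epsilon\to0$. ∎

### C. Exponential relaxation

*Proof of Theorem 2.* Put $\psi=\Phi-f$ and $m=F(f)+D\psi+N$. Each $N_q$ is a non-zero polynomial in $\psi$, with non-negative coefficients and no term of degree below two. As in (11), $\operatorname{Re}\hat N_q\ge c$ on bounded parts of the half-plane.

With $L=a+D\hat\psi+\hat N$, eq. (3) becomes

$$\frac1\chi=\frac1{1-f}+zL,\qquad\hat\psi=(1-f)\chi L,\qquad\operatorname{Re}\hat\psi\ge|\chi|^2\big(D\operatorname{Re}\hat\psi+\operatorname{Re}\hat N\big).\tag{16}$$

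The vector $\operatorname{Re}\hat\psi$ is strictly positive. So $|\chi|^2D$ has spectral radius at most one, and $|\chi_q|^2D_{qq}\le1$. Letting $z\downarrow0$, where $\chi\to1-f$, recovers the known bound $E\le1$ [2].

For (b), rewrite (16) as

$$\hat\psi_q+z\hat\psi_q^2/\chi_q=(1-f_q)^2L_q .$$

Multiply by a non-negative left eigenvector $l$ of $(1-f)^2D$ with eigenvalue one. The linear terms cancel. For small real $z$,

$$z\sum_ql_q\hat\psi_q^2/\chi_q=\sum_ql_q(1-f_q)^2(a_q+\hat N_q)\ge c .$$

This gives the lower bound. The statement on spectra follows from $\hat\psi_q(\epsilon)=\pi(P_\epsilon*\rho_q)(0)$ and $\chi_q''=\pi\omega\rho_q$.

Part (a) takes four steps.

*Step 1: $\chi$ is bounded on the half-plane.* This is clear for $\chi_q$ if $D_{qq}>0$. It also holds if $m_q$ is integrable: use (3) near zero and infinity, and (11) elsewhere.

In class (H), the first case applies if $n=1$ or all $f_q>0$. Otherwise the second applies, by Lemma 3.

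In model (S), treat $\Phi$ first, as a model of class (H). If $f>0$, then $D_{ss}=v_sf>0$. If $f=0$, the exponential decay of $\Phi$ makes $m_s$ integrable.

*Step 2: $\psi\in L^2$.* The entries of $(1-f)|\chi|D$ are the geometric means of those of $(1-f)^2D$ and $|\chi|^2D$. The Cauchy–Schwarz inequality, applied to the entries of matrix powers, bounds its spectral radius by $\sqrt E<1$. By Cramer's rule, $[1-(1-f)\chi D]^{-1}$ is uniformly bounded.

From (16), $|\hat\psi|\le c(1+|\hat N|)$ for $|z|\le1$. For $|z|\ge1$, eq. (3) gives $|\hat\psi|\le c/|z|$. Plancherel's theorem yields

$$\|e^{-\epsilon t}\psi\|_2\le c+c\,\big\|e^{-\epsilon t}|\psi|^2\big\|_2 .$$

Since $\psi\to0$, the late-time part of the last term can be absorbed on the left. Letting $\epsilon\to0$ gives $\psi\in L^2$. Consequently $\hat N$ and $\hat\psi$ are bounded, and $|\chi|\le c/(1+|z|^2)$.

*Step 3: $u\in L^1$.* The spectral radius of $|\chi|^2D$ is now uniformly below one. For large $|z|$ this holds because $\chi$ is small. For bounded $z$ it follows from (16), since $\operatorname{Re}\hat N\ge c$ and $\hat\psi$ is bounded. Hence

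$$\sup_{\operatorname{Re}z>0}\big\|(1-\chi^2D)^{-1}\big\|<\infty .\tag{17}$$

Insert $z\hat\psi=1-f-\chi$ in the first equation of (16) and differentiate:

$$(1-\chi^2D)\,\widehat{tu}=\chi^2\Big[\frac{2z+\nu}{\Omega^2}-\widehat{t\dot N}\Big].$$

Since $|\dot N|\le c|\psi||u|$, the absorption argument of Step 2 gives $tu\in L^2$. As $u$ is bounded, it is integrable.

*Step 4: the implicit function theorem.* For any $u\in L^1(0,\infty)^M$, put $\Phi=1-\int_0^tu$ and $b_q=\sum_p\partial_pF_q(\Phi)u_p$. Define $\mathcal T(u)$ by

$$\widehat{\mathcal T_q(u)}=\frac{\hat u_q\,\big[1+F_q(1,\dots,1)+za_q-\hat b_q\big]-1}{(z+1)^2}.$$

This is a continuous polynomial map of $L^1$ into itself, analytic in the parameters. It consists of $u_q/\Omega_q^2$ and terms built from the kernels $e^{-t}$ and $te^{-t}$ by convolution. The equation $\mathcal T(u)=0$ is equivalent to (1).

At the solution, a variation $y$ of $u$ changes $b$ by $Dy$ and by terms of two other types. The first is $y$ times a continuous function vanishing at infinity. The second is $\int_0^ty$ times an integrable function. After convolution with an integrable kernel, both types are compact on $L^1$, by the Kolmogorov–Riesz criterion.

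Up to a compact operator, $\mathcal T'(u)$ is therefore the convolution operator with symbol

$$(z+1)^{-2}\chi^{-1}(1-\chi^2D).$$

By (17), this symbol is invertible on the closed half-plane, including infinity. The Paley–Wiener theorem [12] states that such an operator is invertible on $L^1$. So $\mathcal T'(u)$ is Fredholm of index zero. A null vector obeys $|y(t)|\le c\int_0^t|y|$ and vanishes by Gronwall's lemma. Hence $\mathcal T'(u)$ is invertible.

For $0\le\gamma\le1/2$, put $\mathcal T_\gamma(w)=e^{\gamma t}\mathcal T(e^{-\gamma t}w)$. This multiplies the fixed kernels by $e^{\gamma t}$ and replaces $\Phi$ by $1-\int_0^te^{-\gamma t'}w\,dt'$. The map and its derivative are norm-continuous at $\gamma=0$, $w=u$, because $\int|u|(1-e^{-\gamma t})\,dt\to0$.

The implicit function theorem gives a zero $w\in L^1$ for some $\gamma>0$, depending analytically on the parameters in a complex neighbourhood. By uniqueness for (1), $w=e^{\gamma t}u$. This proves the decay and the analyticity. Finally, (5) and (11) give $\rho_q(0)>0$. ∎

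### D. Uniqueness of the fit

*Proof of Theorem 3.* (a) By Theorem 2,

$$S_\theta(\omega)=\int_0^\infty Au_s(t)\sin\omega t\,dt$$

is analytic on the whole real axis. Its values on $W$ thus determine $Au_s$. In the liquid, $A=\int_0^\infty Au_s\,dt$. Under either hypothesis, then, $\Phi_s$ is known.

Differentiating (1) at $t=0^+$ gives, for each correlator,

$$\Omega^2=-\ddot\Phi(0),\qquad\nu=\Phi^{(3)}(0)/\Omega^2 .\tag{18}$$

In the derivative of order $j+2$, the highest derivative of the kernel that survives is $m^{(j)}(0)$, with coefficient $-\Omega^4$. So the Taylor coefficients of a correlator up to order $j+4$ determine those of its kernel up to order $j$.

Applied to $\Phi_s$, this gives $\Omega_s$, $\nu_s$ and $v_s=m_s(0)$. It also gives the Taylor series of $\Phi=m_s/(v_s\Phi_s)$. Applied to $\Phi$, it gives $\Omega$, $\nu$ and the series of $F(\Phi(t))$.

Since $\Phi=1-\Omega^2t^2/2+\dots$, the coefficients of $t^0,t^2,\dots,t^{2d}$ determine $F(1),F'(1),\dots,F^{(d)}(1)$ in turn. This proves (a). It also shows that $\theta$ is a smooth function of $A$ and the first $2d+8$ derivatives of $\Phi_s$ at $0^+$.

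(b) We use a compactness argument familiar from inverse problems [15]. Let $\omega_1,\omega_2,\dots$ be dense in $W$. If (6) fails, there are $\theta_j\ne\theta_j'$ in $\Theta$ with

$$\max_{i\le j}|S_{\theta_j}(\omega_i)-S_{\theta_j'}(\omega_i)|<|\theta_j-\theta_j'|/j .$$

Along a subsequence both points converge, and by (a) their limits agree. We may assume that $(\theta_j-\theta_j')/|\theta_j-\theta_j'|$ tends to a unit vector $\xi$.

Then $\partial_\xi S_\theta$ vanishes on $W$, and by analyticity everywhere. So $\partial_\xi(Au_s)=0$. Either hypothesis on $\Theta$ now gives $\partial_\xi A=0$, and hence $\partial_\xi\Phi_s\equiv0$.

The solution of (1) is jointly smooth in $t\ge0$ and $\theta$. The smooth inversion in (a) therefore gives $\xi=0$, a contradiction. ∎

## IV. Discussion

For the OTP path of ref. [1], $F=v_1x+v_2x^2$ with $v_1=0.87$. Non-zero fixed points solve $(1-f)(v_1+v_2f)=1$. They first appear, as a double root, at

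$$v_2^c=\big(1+\sqrt{1-v_1}\big)^2\approx1.851,\qquad 1-f^c=\lambda=(v_2^c)^{-1/2}\approx0.735 .$$

The stability matrix is triangular. Its first eigenvalue equals one only at $v_2^c$. The second is $\min\{v_sf,(v_sf)^{-1}\}$, which vanishes in the liquid. It stays below one throughout the glass if $v_s>1/f^c\approx3.77$.

Under this condition, $T_c$ is the only singularity along the path, whatever the four oscillator parameters are. Elsewhere the spectra depend on temperature as smoothly as the couplings do, and they end in white noise at low frequencies.

At $T_c$ the white-noise regime is absent also for the measured spectrum. Indeed, (16) gives $\hat\psi_s\ge c\hat\psi\ge cz^{-1/2}$. This bound is consistent with the critical exponent $0.312$ quoted in ref. [1]. The power law itself is not proved here.

Nonlinearity cannot be dropped. For $F=v_1x$ with $0<v_1<1$ and $\nu=0$, eq. (3) reads $1/\chi+v_1\chi=1+v_1-\omega^2/\Omega^2$. The spectrum is confined to $1-\sqrt{v_1}\le|\omega|/\Omega\le1+\sqrt{v_1}$, so the decay is not exponential although $E<1$. Any $v_2>0$ fills the gaps. Thus the no-gap hypothesis of ref. [9] holds for a one-correlator polynomial model whenever the polynomial is nonlinear.

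Theorem 3 bears on the choice of path. Suppose that the amplitude is independent of temperature, as in ref. [4], and that the hottest sample is described as a liquid. That spectrum fixes $A$. Every further non-critical spectrum then fixes all parameters at its temperature. The path, and with it $T_c$ and $\lambda$, is therefore unique.

In particular, constancy of $v_1$ is a testable statement. Its variation cannot be compensated exactly by the other parameters, or by higher powers in $F$. The freedom noted in ref. [4] has no exact counterpart in model (S).

There are limits to this conclusion. The constant in (6) is not computed and may be large, so data of finite accuracy can still leave much latitude. Models with other probe kernels or composite observables [5] are not compared. Activated processes, which ref. [1] treats by a separate fit below $T_c$, lie outside eq. (1).

## V. Conclusions

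For the admissible mode-coupling models, nonlinear feedback produces relaxation without any friction term. Long-time limits exist for all couplings. Away from bifurcations, liquid and glass states relax exponentially and depend analytically on the parameters. For the model fitted to OTP, this proves that smooth couplings give smooth spectra except at the bifurcation. It also shows that spectra generated by the model in a finite window determine the whole parameter path.
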